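\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{remark}[defn]{Remark}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}

\begin{document}

\title[Universal embeddings of rational homology balls]{Universal equivariant embeddings of rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rational homology ball $B_{p,q}$ embeds in a neighbourhood of a $(-4)$-sphere whenever $p$ is odd, and in the blow-up of $B_{2,1}$ whenever $p$ is even. The embeddings are double branched covers of embeddings of surfaces in the 4-ball. It follows that $\#^4\CPb$ contains every $B_{p,q}$. The number four is optimal, and no $\#^a\CP$ has this property. For each connected sum of copies of $\CP$ and $\CPb$, and each disk bundle over $S^2$, we determine which $B_{p,q}$ embed, apart from an exponentially small proportion of each row of the Stern-Brocot tree.
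\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For coprime integers $p>q\ge1$, let $B_{p,q}$ be the rational homology ball with boundary $L(p^2,pq-1)$ which is used in the rational blow-down construction of Fintushel and Stern \cite{fs} and its generalisations. We ask which of these balls can be found in a given 4-manifold. All embeddings of 4-manifolds will be smooth and orientation-preserving.

The ball $B_{p,q}$ is the double cover of $B^4$ branched along a ribbon surface $\Delta_{p,q}$ \cite{ch,balls}. This surface is a disk for odd $p$, and the union of a disk and a M\"obius band for even $p$. Similarly, the disk bundle $V_e$ over $S^2$ with Euler number $e$ is branched along an unknotted twisted band $F_e$. We write $P_\pm=F_{\pm1}$. Following Owens \cite{balls}, we call $F$ a \emph{sublevel surface} of $F'$, and write $F\prec F'$, if some embedding of $B^4$ in the interior of $B^4$ pulls $F'$ back to $F$. Such an embedding lifts to an equivariant embedding of double branched covers.

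The next theorem was found by Khodorovskiy and was proved in equivariant form by Owens.

\begin{maintheorem}[Khodorovskiy \cite{kho}, Owens \cite{balls}]
\label{thm:kho}
The ball $B_{p,1}$ embeds in $V_{-4}$ if $p$ is odd, and in $B_{2,1}\#\CPb$ if $p$ is even.
\end{maintheorem}

Owens also showed that $\Delta_{F(2n+2),F(2n)}\prec P_-$, where $F(n)$ denotes the Fibonacci numbers, so that the corresponding balls embed in $\CPb$. Park, Shin and Urz\'ua \cite{psu}, extending \cite{pps}, used antiflips to find infinite sequences of balls in linear plumbings and in blown-up rational balls. Lisca and Parma \cite{lp} found large families in $\CP$ and $\CPb$, governed by equations of Markov type. For $\CPb$ the strongest result that we know of is the following, obtained by Kirby calculus as part of a theorem on disjoint triples.

\begin{maintheorem}[Golla-Owens \cite{go}]
\label{thm:go}
If $p$ is odd then $B_{p,q}$ embeds in $\CPb$.
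\end{maintheorem}

Our first result removes the hypothesis $q=1$ from Theorem \ref{thm:kho}, equivariantly. Since $V_{-4}\subset\CPb$, it also strengthens Theorem \ref{thm:go}.

\begin{maintheorem}
\label{thm:allq}
For all coprime $p>q\ge1$,
$$\Delta_{p,q}\prec F_{-4}\ \text{ if $p$ is odd},\qquad \Delta_{p,q}\prec\Delta_{2,1}\natural P_-\ \text{ if $p$ is even},$$
where the sum is taken along the nonorientable component of $\Delta_{2,1}$. If $p_1q_2-p_2q_1=\pm2$, then $\Delta_{p_1,q_1}$ and $\Delta_{p_2,q_2}$ occur in disjoint balls. In particular, $B_{p,q}$ embeds in $V_{-4}$ if and only if $p$ is odd, and every $B_{p,q}$ embeds in $B_{2,1}\#\CPb$.
\end{maintheorem}

Let $M_{a,b}=(\#^a\CP)\#(\#^b\CPb)$. We determine exactly which of these manifolds contain all of the balls.

\begin{maintheorem}
\label{thm:universal}
Every $\Delta_{p,q}$ is a sublevel surface of $\natural^4P_-$ and of $P_+\natural P_-$, and also of $P_-$ if $p$ is odd. The manifold $M_{a,b}$ contains every $B_{p,q}$ if and only if $b\ge4$ or $a,b\ge1$.
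\end{maintheorem}

Our last result is that for nearly all $(p,q)$ these embeddings are best possible. The \emph{depth} of $(p,q)$ is its distance from the root $(2,1)$ in the Stern-Brocot tree. There are $2^m$ pairs of depth $m$, namely those for which $\partial\Delta_{p,q}$ has crossing number $2m+4$.

\begin{maintheorem}
\label{thm:generic}
Fix $a,b\ge0$ and $e\in\zz$. There is a constant $\theta<2$ such that the following hold for all but $O(\theta^m)$ of the pairs $(p,q)$ of depth $m$.
\begin{enumerate}[(i)]
\item $B_{p,q}$ embeds in $M_{a,b}$ if and only if $b\ge4$, or $a,b\ge1$, or $b\ge1$ and $p$ is odd.
\item $B_{p,q}$ embeds in $V_e$ if and only if $p$ is odd and $e\in\{-1,-4\}$.
\end{enumerate}
In particular, the proportion of pairs of depth $m$ for which $B_{p,q}$ embeds in $\CPb$ tends to $2/3$.
\end{maintheorem}

Exceptions do occur, such as Owens's examples with $F(2n+2)$ even and the balls in $\CP$ from \cite{hp,lp,nonsymp}. We do not determine all of them, so Theorem \ref{thm:generic} stops short of a complete classification; see Remark \ref{rem:open}. Carfora \cite{car} has recently studied the embedding problem in $\CP$ for the lens spaces of Lisca types (2) and (3). Aceto and Park \cite{ap} showed that no $\#^a\CP$ contains all lens spaces; by Theorem \ref{thm:universal}, four summands suffice for those considered here.

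Sections \ref{sec:tangles} and \ref{sec:braided} contain the constructions. The obstructions are derived in Section \ref{sec:lattices} from a rigidity property of lattice embeddings, which is proved in Section \ref{sec:rigid}.

\section{Rational tangles and slice surfaces}
\label{sec:tangles}

Let $S=T^2/\pm1$ be the 2-sphere with its set $Q$ of four branch points. A \emph{slope} is a primitive class $\gamma\in H_1(T^2)=\zz^2$, up to sign. It determines two disjoint straight arcs in $S$ with ends on $Q$. Pushing the arcs of slope $\lambda$ into $B^3$ gives a rational tangle $R_\lambda$, whose double branched cover is a solid torus with meridian $\lambda$.

Identify $S$ with $\mathbb C\cup\{\infty\}$, where $\infty$ is the image of $0\in T^2$, and let $\alpha_\gamma$ be the arc of slope $\gamma$ which misses $\infty$. The half twist along $\alpha_\gamma$ lifts to the Dehn twist along $\gamma$. We take the generators $\sigma_1,\sigma_2$ of the 3-strand braid group to be the half twists of slopes $(1,0)$ and $(0,1)$. They act on $\zz^2$ by
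$$\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$

The pair $[0,1]\times R_\lambda$ is a 4-ball containing two trivial disks. Their boundary is the double of $R_\lambda$, which is an unlink in two-bridge position. Let $G_\lambda(\gamma_1,\dots,\gamma_r)$ be the ribbon surface obtained by attaching bands which insert positive half twists along $\alpha_{\gamma_1},\dots,\alpha_{\gamma_r}$, in successive parallel bridge spheres. In the double branched cover, the $i$th band becomes a 2-handle attached to $S^1\times B^3$ along the curve $\gamma_i$ in a Heegaard torus. Its framing relative to the torus is $-1$; this fixes our sign convention.

We extend the notation $\Delta_{p,q}$ to all $q$ prime to $p$, noting that it depends only on $\pm q$ modulo $p$.

\begin{lemma}
\label{lem:bands}
Up to orientation-preserving diffeomorphism of $B^4$:
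\begin{enumerate}[(i)]
\item if $\mu,\lambda$ is a basis of $\zz^2$ and $p\ge2$, then $G_\lambda(p\mu+q\lambda)=\Delta_{p,q}$;
\item if $|\lambda\cdot\gamma|=2$, then $G_\lambda(\lambda,\gamma)=\Delta_{2,1}\natural P_-$, summed along the nonorientable component;
\item if $|\lambda\cdot\gamma_1|=|\lambda\cdot\gamma_2|=1$, then $G_\lambda(\gamma_1,\gamma_2)=F_e$ for some $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\gamma=p\mu+q\lambda$, and choose coordinates on $S$ in which $\alpha_\gamma$ is standard. The boundary link then consists of a rational tangle, its mirror image, and one further crossing, which the band move removes. This is the Casson-Harer description of the surfaces $\Delta$, given by the vertical band in \cite[\S3]{balls}. It does not matter which arc of slope $\gamma$ is used, because a translation of $T^2$ of order two exchanges them and induces a symmetry of $R_\lambda$. The parameters are read off from the branched cover: the 2-handle along $p\mu+q\lambda$ yields $B_{p,q}$, with boundary $L(p^2,pq-1)$ \cite[Lemmas 2.1 and 2.2]{go}.

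(ii) The arc $\alpha_\lambda$ is parallel to a strand of the adjacent copy of $R_\lambda$. The first band is therefore a small half-twisted band, and it adds an unknotted M\"obius band as a summand to $G_\lambda(\gamma)=\Delta_{2,1}$. It lifts to a $(-1)$-framed 2-handle along the boundary of a meridian disk, so the summand is $P_-$. Since $\gamma\equiv\lambda$ modulo 2, the arcs $\alpha_\gamma$ and $\alpha_\lambda$ have the same ends, and both bands are attached to the same disk.

(iii) The unlink bounds two disks in $S^3$ which meet each bridge sphere in the arcs of slope $\lambda$. Each $\alpha_{\gamma_i}$ meets these arcs only at its ends, with one end on each. The disks and bands thus form an embedded annulus or M\"obius band in $S^3$. Its core consists of two level arcs joined by two monotone arcs, so it is unknotted.
\end{proof}

\section{Embeddings via braided surfaces}
\label{sec:braided}

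We will find every $\Delta_{p,q}$ in one of two singular surfaces, by varying a system of arcs in a disk. Hurwitz moves were used to embed rational balls by Lisca and Parma \cite{lp}. The factorisation below was suggested by the 2-Farey triples of Golla and Owens \cite{go}. In place of their cabled 2-handle we use a singular point, which we then delete.

Put $s=\sigma_1$ and $t=\sigma_2^2$. The full twist $\delta=stst=tsts$ is central, and it is the product of the entries of
$$\Phi=(s,\ tst^{-1},\ t^2).$$
The first two entries are half twists of slopes $(1,0)$ and $(1,-2)$. The third is the fourth power of the half twist of slope $(0,1)$. A \emph{Hurwitz move} replaces adjacent entries $(x,y)$ by $(xyx^{-1},x)$ or by $(y,y^{-1}xy)$.

\begin{lemma}
\label{lem:hurwitz}
If $g\in\langle s,t\rangle$, then $g\Phi g^{-1}$ is obtained from $\Phi$ by Hurwitz moves.
\end{lemma}

\begin{proof}
Hurwitz moves commute with conjugation, so the elements $g$ with this property form a subgroup. We have $s(tst^{-1})s^{-1}=\delta t^{-2}s^{-1}=t^{-1}st$. Hence one move takes $\Phi$ to $(t^{-1}st,s,t^2)=t^{-1}\Phi t$. Now write $\Phi=(s,x,y)$. Since $xy=s^{-1}\delta$ commutes with $s$, two moves give $(x,y,s)$. Two more give $(s,s^{-1}xs,s^{-1}ys)=s^{-1}\Phi s$.
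\end{proof}

The matrices of $s$ and $t$ are the usual generators of $\Gamma_0(2)$, the subgroup of $SL_2(\zz)$ which fixes $(1,0)$ modulo 2.

Let $D$ be a disk with three marked interior points, joined to a base point on $\partial D$ by arcs which are otherwise disjoint. Let $C\subset D\times S$ be the union of $D\times\{\infty\}$ and the three-sheeted singular braided surface whose monodromies along these arcs are the entries of $\Phi$. Over the first two marked points $C$ has simple branch points, modelled on $x^2=z$. Over the third it has a singular point $o$, modelled on $x^2=z^4$.

The full twist is traced out by rotating $S$ through $2\pi$. Over $\partial D$ we may therefore identify $(D\times S,C)$ with the product $\partial D\times(S,Q)$, by a bundle map which is the identity over the base point. Use this to attach $\partial D\times R_\lambda$. We obtain a pair $\Sigma_\lambda$, consisting of a closed 4-manifold and a surface which is smooth away from $o$.

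A \emph{sector} is a disk $D'$ cut off from $D$ by a properly embedded arc which avoids the marked points. Put $J=D'\cap\partial D$, and let $\Sigma_\lambda(D')$ be the part of the pair $\Sigma_\lambda$ lying in $(D'\times S)\cup(J\times B^3)$. If $D'$ is a thin collar of $J$, this is a copy of $J\times R_\lambda$. As $D'$ grows past a simple branch value, the surface acquires a band which inserts the corresponding half twist, as for any braided surface \cite{rud}. So if $D'$ does not contain the third marked point, then
\begin{equation}
\label{eq:sector}
\Sigma_\lambda(D')\cong(B^4,G_\lambda(\gamma_1,\dots,\gamma_r)),
\end{equation}
where the $\gamma_i$ are the slopes of the monodromies along a system of arcs in $D'$ from $J$ to the marked points of $D'$.

\begin{lemma}
\label{lem:cone}
The pair $\Sigma_\lambda\setminus\{o\}$ is diffeomorphic to the interior of $(B^4,F_{-4})$ if $\lambda=(1,-1)$, and to the interior of $(B^4,\Delta_{2,1}\natural P_-)$ if $\lambda=(1,0)$.
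\end{lemma}

\begin{proof}
Separate the ends of the three arcs slightly along $\partial D$. Let $D''$ be a thin sector around the third arc, let $J=D''\cap\partial D$, and let $D'$ be the complementary sector. Let $U\subset S$ be a disk neighbourhood of $\alpha_{(0,1)}$, with complementary disk $U'$. Over $D''$ we may take $C$ to consist of the model $x^2=z^4$ in $D''\times U$ and two constant sections in $D''\times U'$. The first of these pairs is a cone with vertex $o$.

In both cases $|\lambda\cdot(0,1)|=1$, so $R_\lambda$ is a product tangle running from $U$ to $U'$. Writing $D''=J\times[0,1]$, the remainder of $\Sigma_\lambda(D'')$ is
$$J\times\bigl(R_\lambda\cup([0,1]\times(U',Q\cap U'))\bigr).$$
This is a product collar, attached to the cone along a 3-ball in its boundary. Hence $\Sigma_\lambda(D'')\setminus\{o\}$ is the product of its boundary with $[0,1)$. It follows that $\Sigma_\lambda\setminus\{o\}$ is diffeomorphic to the interior of $\Sigma_\lambda(D')$.

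By \eqref{eq:sector}, the surface in $\Sigma_\lambda(D')$ is $G_\lambda((1,0),(1,-2))$. For $\lambda=(1,0)$ we apply Lemma \ref{lem:bands}(ii). For $\lambda=(1,-1)$, Lemma \ref{lem:bands}(iii) shows that the surface is some $F_e$. The link of the singularity $y^2=x^2-z^4$ is $L(4,3)$, so $\partial V_e=-L(4,3)=L(4,1)$ as oriented manifolds. Thus $e=-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allq}]
Let $\mu=(0,1)$. Take $\lambda=(1,-1)$ if $p$ is odd and $\lambda=(1,0)$ if $p$ is even. Replacing $q$ by $q+p$ if necessary, we may assume that $q$ is odd. Then $\gamma=p\mu+q\lambda$ is congruent to $(1,0)$ modulo 2, so $\gamma=g(1,0)$ for some $g\in\langle s,t\rangle$.

Hurwitz moves are realised by changing the system of arcs in $D$ while keeping $C$ fixed. By Lemma \ref{lem:hurwitz}, some system of arcs has monodromies $g\Phi g^{-1}$. Its first arc leads to a simple branch value and has slope $\gamma$. A thin sector around this arc gives a copy of $(B^4,\Delta_{p,q})$ in $\Sigma_\lambda\setminus\{o\}$, by \eqref{eq:sector} and Lemma \ref{lem:bands}(i). Lemma \ref{lem:cone} now gives the first statement.

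If $p_1q_2-p_2q_1=\pm2$, then $(p_1,q_1)\equiv(p_2,q_2)$ modulo 2, so both pairs are normalised in the same way. After changing the sign of $\gamma_2$ if necessary, the resulting slopes satisfy $\det(\gamma_1,\gamma_2)=-2$. The matrix with columns $\gamma_1$ and $(\gamma_1-\gamma_2)/2$ lies in $\Gamma_0(2)$, and it takes $(1,0)$ and $(1,-2)$ to $\gamma_1$ and $\gamma_2$. We choose $g$ with this matrix and use disjoint sectors around the first two arcs.

Finally, take double branched covers. For odd $p$ we have $B_{p,q}\subset V_{-4}\subset\CPb\setminus\{\mathrm{pt}\}\subset B_{2,1}\#\CPb$. For even $p$, the 2-handle of $B_{p,q}$ is a cycle modulo 2 with odd framing $pq-1$. So $B_{p,q}$ is not spin, and it does not embed in $V_{-4}$.
\end{proof}

Taking $g$ to be a power of $t$ gives the balls $B_{p,1}$ of Theorem \ref{thm:kho}. The others come from arcs which also wind around the singular value.

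\begin{proof}[Proof of the existence statements in Theorem \ref{thm:universal}]
The relation $\prec$ is transitive. It is also preserved by adding a summand $P_\pm$ to both sides on corresponding components, since this is a connected sum with an unknotted projective plane at an interior point.

Complex conjugation exhibits $\CPb$ as the double cover of $S^4$ branched along an unknotted projective plane \cite{kuiper,massey}. A smooth real conic with real points has an invariant neighbourhood $V_{-4}$, on which the involution reflects both base and fibres. The quotient of this neighbourhood is $(B^4,F_{-4})$. Thus $F_{-4}\prec P_-$, which deals with odd $p$.

For even $p$ we use $\Delta_{2,1}\prec F_{-3}$ \cite[proof of Theorem 1]{balls} and $\Delta_{2,1}\prec P_+$ \cite[Theorem 1]{nonsymp}. The surface $\natural^3P_-\subset S^3$ contains $F_{-3}$, as a neighbourhood of a curve passing once over each band, so $F_{-3}\prec\natural^3P_-$. Hence $\Delta_{2,1}\natural P_-$ is a sublevel surface of both $\natural^4P_-$ and $P_+\natural P_-$. Now apply Theorem \ref{thm:allq}, and take double branched covers.
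\end{proof}

\section{Continued fractions and lattice embeddings}
\label{sec:lattices}

Let $[c_1,\dots,c_n]$ be a Hirzebruch-Jung continued fraction with all $c_i\ge2$. Its \emph{linear lattice} has a basis $v_1,\dots,v_n$ with $v_i\cdot v_i=c_i$, $v_i\cdot v_{i+1}=-1$, and all other products zero. The \emph{norm} of $v$ means $v\cdot v$; it is at least 2 for every nonzero $v$ in this lattice. We encode the continued fraction by the word
$$\A^{c_1-2}\,\B\,\A^{c_2-2}\,\B\cdots\B\,\A^{c_n-2}.$$

Let $\omega$ be the word of $p/q$. The pairs of depth $m$ correspond bijectively to the words $\omega$ of length $m$. By the Riemenschneider point rule, the word of $p/(p-q)$ is obtained by exchanging $\A$ and $\B$. Let $\omega^*$ be the result of exchanging the letters of $\omega$ and reversing their order. By \cite[Lemma 3.1]{balls}, the words of $p^2/(pq-1)$ and $p^2/(pq+1)$ are
$$\Omega^-=\omega\,\A\A\,\omega^*\qquad\text{and}\qquad\Omega^+=\omega\,\B\B\,\omega^*.$$
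Denote the corresponding lattices by $\Lambda^-$ and $\Lambda^+$. Both have determinant $p^2$. The first has rank $n=m+1$ and $\sum c_i=3n+1$. The second has rank $n=m+3$ and $\sum c_i=3n-3$.

The next lemma is Owens's obstruction \cite[\S3]{nonsymp}, stated for any second Betti number.

\begin{lemma}
\label{lem:don}
Suppose that $B_{p,q}$ embeds in a closed 4-manifold $M$ with $H_1(M)=0$ and $b_2(M)=K$, whose intersection form is definite of sign $\pm$. Then $\Lambda^\pm$ embeds as a primitive sublattice of $\zz^{n+K}$. Up to overall sign, its orthogonal complement contains the intersection lattice of $X=M\setminus\operatorname{int}B_{p,q}$.
\end{lemma}

\begin{proof}
By the Mayer-Vietoris sequence, $\zz/p^2$ surjects onto $\zz/p\oplus H_1(X)$, so $H_1(X)=0$. Replace $B_{p,q}$ by the linear plumbing $W$ which has the same boundary and is definite of the same sign as $M$. Its lattice is $\Lambda^\pm$, up to sign. The closed manifold $Z=X\cup W$ is definite, so its form is diagonalisable by Donaldson's theorem \cite{don}. The quotient $H_2(Z)/H_2(W)$ injects into $H_2(X,\partial X)\cong H^2(X)$, which is torsion-free.
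\end{proof}

An embedding $\Lambda^\pm\subset\zz^N$ is \emph{full} if no coordinate vanishes identically on it. We call a full embedding \emph{standard} if one of the following holds:
\begin{enumerate}[(S1)]
\item $N=n$;
\item the lattice is $\Lambda^-$ and $N=n+4$;
\item the lattice is $\Lambda^-$, $N=n+1$, and some coordinate takes only even values on it.
\end{enumerate}

\begin{proposition}
\label{prop:rigid}
For each $K$ there is a constant $\theta<2$ such that, for all but $O(\theta^m)$ words $\omega$ of length $m$, every full embedding $\Lambda^\pm\subset\zz^N$ with $N\le n+K$ is standard.
\end{proposition}

We prove this in the next section. First we deduce the remaining theorems.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The required embeddings were constructed in Section \ref{sec:braided}. For the converse, let $B_{p,q}\subset M$ be as in Lemma \ref{lem:don}, and suppose that $\omega$ is not one of the exceptions in Proposition \ref{prop:rigid}. After discarding unused coordinates we have a primitive standard embedding. Case (S1) is impossible because $p^2>1$, so $M$ is negative definite and $K\ge1$. In case (S3), primitivity implies that $v_1,\dots,v_n$ reduce modulo 2 to a basis of the span of the other $n$ coordinates. Their Gram determinant $p^2$ is then odd. So either $K\ge4$ or $p$ is odd. This proves (i), since the indefinite $M_{a,b}$ contain every ball.

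For (ii), embed $V_e$ in $M_{e,0}$ or $M_{0,-e}$ as a neighbourhood of a sphere representing the sum of the generators. By the previous paragraph, it remains to consider $e=-r$ with $r\ge2$. The complement of $V_{-r}$ carries the root lattice $A_{r-1}$, which therefore lies in
$$(\Lambda^-)^\perp=\Lambda_0\oplus\zz^{r-d}.$$
Here $d=N-n\in\{1,4\}$, and $\Lambda_0$ is the complement of $\Lambda^-$ in $\zz^N$. It has rank $d$, determinant $p^2$, and no unit vectors. Each vector of norm 2 lies in one of the two summands, so by connectedness all of $A_{r-1}$ does.

If $A_{r-1}\subset\zz^{r-d}$, then $d=1$ and $r=4$, since $A_k$ embeds in $\zz^k$ only for $k=3$. If $A_{r-1}\subset\Lambda_0$, then $d=r$ or $d=r-1$. The latter would make $p^2$ divide $r\in\{2,5\}$. So $r=4$ in every case, and $p$ is odd by Theorem \ref{thm:allq}.

Finally, the pairs of depth $m+1$ are the children $(p+q,q)$ and $(2p-q,p)$ of the pairs of depth $m$. Exactly one child has even first entry if $p$ is odd, and neither does if $p$ is even. The proportion $u_m$ of pairs with $p$ even thus satisfies $u_{m+1}=(1-u_m)/2$, and tends to $1/3$.
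\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:universal}]
Theorem \ref{thm:generic} shows that no $M_{a,0}$ contains every ball. We check directly that $B_{6,1}$ does not embed in $M_{0,b}$ for $b\le3$. Here $\Lambda^-$ is the lattice of $[8,2,2,2,2]$. In any embedding in $\zz^5\oplus\zz^b$ we may take $v_i=e_{i-1}-e_i$ for $2\le i\le5$. Then
$$v_1=-e_1+k(e_1+\dots+e_5)+y,\qquad y\in\zz^b,$$
where $(k,y\cdot y)$ is $(0,7)$, $(1,4)$ or $(-1,0)$. For $b\le3$ this forces $k$ to be odd and $y\in2\zz^b$. Then $v_1+v_3+v_5$ is divisible by 2, contrary to Lemma \ref{lem:don}.
\end{proof}

\begin{remark}
\label{rem:open}
For $B_{17,1}$, the lattice $\Lambda^+$ has a primitive embedding of corank one, with $v_1=-e_1+4e_{19}$ and $v_i=e_{i-1}-e_i$ for $2\le i\le18$. Lemma \ref{lem:don} therefore does not obstruct an embedding of this ball in $\CP$, and we do not know whether there is one. A complete classification would have to settle such cases.
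\end{remark}

\section{Rigidity for typical words}
\label{sec:rigid}

In this section we prove Proposition \ref{prop:rigid}. A counting argument produces many copies of one small configuration, which we call a rung. A rank estimate shows that some rung is symmetric about the centre of the word, and that rung determines the embedding. The ideas of counting coordinates against $\sum c_i$, and of contracting an embedding one coordinate at a time, come from Lisca \cite{lisca}.

Number the letters of $\Omega=\Omega^\pm$ from $1$ to $2m+2$. Positions $r$ and $2m+3-r$ are called \emph{mirror} positions. A sequence of words $\omega$, whose lengths $m$ tend to infinity, is \emph{typical} if it has the following two properties.
\begin{enumerate}[(T1)]
\item Each fixed word $\xi$ occurs $(2^{-|\xi|}+o(1))m$ times as a consecutive subword of $\omega$.
\item There are positive integers $\ell=o(m)$ with the following property, for both $\Omega^+$ and $\Omega^-$. If $\epsilon,\epsilon'\in\{\pm1\}$, and the letters in positions $r+\epsilon u$ and $r'+\epsilon'u$ exist and differ for all $0\le u<\ell$, then $r$ and $r'$ are mirror positions and $\epsilon'=-\epsilon$.
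\end{enumerate}

\begin{lemma}
\label{lem:typical}
Let $\mathcal E_m$ be a set of words of length $m$, for each $m$. If $\limsup|\mathcal E_m|^{1/m}=2$, then $\bigcup\mathcal E_m$ contains a typical sequence.
\end{lemma}

\begin{proof}
Fix $k$, and choose $\omega$ of length $m$ uniformly at random. The probability that some word $\xi$ of length at most $k$ has frequency further than $1/k$ from $2^{-|\xi|}$ decays exponentially in $m$. This follows from Hoeffding's inequality, applied to the starting positions in each residue class modulo $|\xi|$.

Next take $\ell=\lceil m/k\rceil$, and consider a quadruple $(r,r',\epsilon,\epsilon')$ which violates the conclusion of (T2). If its two positions coincide for some $u$, the letters cannot all differ. Otherwise, discard the values of $u$ which involve a central letter or a pair of mirror positions; there are at most five. Each remaining $u$ imposes a condition of probability $1/2$ on two distinct letters of $\omega$, and each letter occurs in at most four conditions. We can therefore select at least $(\ell-5)/7$ independent conditions. Summing over quadruples, the property in (T2) fails with probability $O(m^22^{-\ell/7})$.

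So for each $k$ there are arbitrarily long words in $\bigcup\mathcal E_m$ which pass both tests. Choose one for each $k$.
\end{proof}

Suppose that Proposition \ref{prop:rigid} fails for some $K$. By Lemma \ref{lem:typical} there is a typical sequence of words, each with a full nonstandard embedding $\Lambda\subset\zz^N$, where $\Lambda=\Lambda^\pm$ and $n\le N\le n+K$. We fix such a sequence, and call a set \emph{negligible} if its size is $o(n)$ along it.

By (T1), a fixed string $(d_0,\dots,d_r)$ occurs in $(c_1,\dots,c_n)$ with limiting frequency $\prod2^{1-d_u}$. These numbers sum to 1 for each $r$. Hence any condition on a fixed number of consecutive entries has limiting frequency equal to its probability for independent entries with $\mathbb P(c_i=d)=2^{1-d}$, $d\ge2$.

We refer to the orthonormal basis vectors of $\zz^N$, whose signs we choose freely, as \emph{coordinates}. The \emph{column} of $z\in\zz^N$ is $x(z)=(z\cdot v_i)_{i=1}^n$, and the \emph{support} of $z$ is the set of $i$ with $z\cdot v_i\ne0$. Let $\mathcal G$ be the Gram matrix of $\Lambda$, and let $\pi$ be orthogonal projection onto $\Lambda^\perp\otimes\mathbb R$. Then
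\begin{equation}
\label{eq:proj}
|z|^2=x(z)^T\mathcal G^{-1}x(z)+|\pi z|^2,\qquad\sum_e|\pi e|^2=N-n\le K,
\end{equation}
where $e$ runs over the coordinates.

\begin{lemma}
\label{lem:negl}
\begin{enumerate}[(i)]
\item The coordinates whose supports meet a negligible set of indices form a negligible set.
\item The union of the supports of a negligible set of coordinates is negligible.
\item For fixed $R\ge1$, the coordinates whose supports have diameter at most $R$ form a negligible set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An entry $c_i>2L+2$ accounts for at least $c_i/2$ occurrences of $\A^L$ in $\Omega$. So for each fixed $L$, the number of coordinates whose supports meet a set $U$ is at most
\begin{equation}
\label{eq:ui}
\sum_{i\in U}c_i\le(2L+2)|U|+(2^{2-L}+o(1))n.
\end{equation}
Since $L$ is arbitrary, (i) follows.

(ii) Bessel's inequality, applied to the even and odd indices separately, gives $\sum_i(e\cdot v_i)^2/c_i\le2$ for each coordinate $e$. If $U$ is the union of the supports of a set $E$ of coordinates, then
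$$|U|^2\le\Bigl(\sum_{i\in U}1/c_i\Bigr)\Bigl(\sum_{i\in U}c_i\Bigr)\le2|E|(3n+1).$$

(iii) Let $x\ne0$ be an integer column supported in $[i,i+R]$, where $1<i<n-R$. Let $H(\rho,\rho')$ be the Gram matrix of $v_i,\dots,v_{i+R}$, with its first and last diagonal entries lowered by $\rho$ and $\rho'$. It is positive definite for $\rho,\rho'\in[0,1)$. Put $\phi_x(\rho,\rho')=x^TH(\rho,\rho')^{-1}x$. Taking a Schur complement shows that $x^T\mathcal G^{-1}x$ is the value of $\phi_x$ at
$$\rho=1/[c_{i-1},\dots,c_1],\qquad\rho'=1/[c_{i+R+1},\dots,c_n].$$

The rational function $\phi_x$ is not identically 1. Indeed, its $\rho$-derivative at the origin is the square of the first entry of $y=H(0,0)^{-1}x$. If that entry vanishes, then the equations $H(0,0)y=x$ show recursively that $y$ is integral. In that case $\phi_x(0,0)$ is the norm of a nonzero vector of $\Lambda$, so it is at least 2.

Now take a two-sided infinite sequence of independent entries with the distribution above. Then $\rho$ and $\rho'$ are independent of each other and of $c_i,\dots,c_{i+R}$. Their distributions have no atoms, since distinct continued fractions have distinct values. So almost surely $\rho,\rho'<1$ and $\phi_x(\rho,\rho')\ne1$ for every $x$. Since $\phi_x\ge\phi_x(0,0)$, for given $c_i,\dots,c_{i+R}$ only finitely many $\phi_x$ take any value at most 1. Also, the first $T$ entries of their continued fractions determine $\rho$ and $\rho'$ to within $1/T$. Let $E_T$ be the event that $(c_{i-T},\dots,c_{i+R+T})$ extends to a finite string for which some $\phi_x(\rho,\rho')$ lies in $[1-1/T,1]$. By continuity, almost surely $E_T$ fails for all large $T$. Hence $\mathbb P(E_T)\to0$.

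Return to our embeddings. By \eqref{eq:proj}, at most $KT$ coordinates have $|\pi e|^2>1/T$. For any other coordinate as in (iii), the support begins either within $T+R$ of an end or at an index where $E_T$ holds. There are at most $(\mathbb P(E_T)+o(1))n$ such indices. Apply \eqref{eq:ui}, and let $T$ and then $L$ tend to infinity.
\end{proof}

A \emph{block} is a nonzero column whose nonzero entries are consecutive and alternate between $1$ and $-1$. Call a coordinate $e$ \emph{good} if $|\pi e|<1/10$ and $x(e)$ is the sum of two blocks whose supports are more than 10 apart.

\begin{lemma}
\label{lem:good}
The coordinates which are not good form a negligible set.
\end{lemma}

\begin{proof}
Call a coordinate \emph{split} if two successive elements of its support differ by more than 10. For any $R$, an unsplit coordinate has support either of diameter at most $10R$ or of size greater than $R$. The first kind are negligible by Lemma \ref{lem:negl}(iii), and there are at most $(3n+1)/R$ of the second kind. So the unsplit coordinates are negligible.

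For a column $x$, set $x_0=x_{n+1}=0$ and
$$\psi(x)=\frac12\sum_{i=0}^n(x_i+x_{i+1})^2=\sum x_i^2+\sum x_ix_{i+1}.$$
This is a positive integer for $x\ne0$, and it equals 1 exactly when $x$ is a block. A split coordinate has $\psi\ge2$, with equality only if its column is a sum of two blocks more than 10 apart. On the other hand,
$$\sum_e\psi(x(e))=\sum c_i-(n-1)\le2n+2\le2N+2.$$
So the number of split coordinates with $\psi>2$ exceeds the number of unsplit coordinates by at most 2. Finally, at most $100K$ coordinates have $|\pi e|\ge1/10$.
\end{proof}

\begin{defn}
A \emph{rung} consists of indices $i,j$ with $|i-j|>10$, a sign $\sigma$, and four coordinates $h_-,g_-,g_+,h_+$, such that $(c_{i-1},c_i,c_{i+1})=(3,2,3)$, $c_j=4$, and for some sign $\epsilon$ the columns of these coordinates are as follows, with all other entries zero:
$$\begin{array}{c|ccc|ccc}
&i-1&i&i+1&j-\sigma&j&j+\sigma\\\hline
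h_-&1&0&0&-\epsilon&\epsilon&0\\
g_-&-1&1&0&0&\epsilon&0\\
g_+&0&-1&1&0&\epsilon&0\\
h_+&0&0&1&0&-\epsilon&\epsilon
\end{array}$$
\end{defn}

Both $v_i$ and $v_j$ lie in the span of the four coordinates, and either of $i$ and $j$ determines the rung.

\begin{lemma}
\label{lem:rungs}
There are at least $(2^{-7}-o(1))n$ rungs.
\end{lemma}

\begin{proof}
Call an index \emph{clean} if it lies only in supports of good coordinates. Let $r$ be clean. Since $v_r\cdot v_{r\pm2}=0$, no block of a coordinate contains both $r$ and $r\pm2$. Since $v_r\cdot v_{r+1}=-1$, exactly one coordinate has a block containing $r$ and $r+1$, provided $r<n$.

Consider the indices $i$ for which:
\begin{itemize}
\item $(c_{i-2},\dots,c_{i+2})=(2,3,2,3,2)$;
\item $i-4,\dots,i+4$ are clean indices;
\item every coordinate whose support meets $[i-2,i+2]$ has only clean indices in its support.
\end{itemize}
The first condition holds for $(2^{-7}+o(1))n$ indices. The others exclude a negligible set, by Lemmas \ref{lem:negl} and \ref{lem:good}. We show that each such $i$ belongs to a rung.

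For $i-3\le r\le i+2$, let $g_r$ be the coordinate with a block on $\{r,r+1\}$, signed so that $g_r\cdot v_{r+1}=1$. Then
\begin{gather*}
v_r=g_{r-1}-g_r\quad(r=i,\ i\pm2),\\
v_{i-1}=g_{i-2}-g_{i-1}+h_-,\qquad v_{i+1}=g_i-g_{i+1}+h_+,
\end{gather*}
where $h_\pm$ is a coordinate with a block on $\{i\pm1\}$. These eight coordinates are distinct, because the two blocks of a good coordinate are far apart.

Let $f(z)$ be the part of $x(z)$ outside $[i-3,i+3]$. It is a single block for each of our eight coordinates, and it vanishes for $z=v_{i-2},\dots,v_{i+2}$. Thus $f(g_{r-1})=f(g_r)$ for $r=i,i\pm2$. Two coordinates cannot share a pair of adjacent clean indices, so each $f(g_r)$ has just one nonzero entry. Suppose that $f(g_{i-1})=f(g_i)$ has entry $\epsilon$ at the index $j$. Now
$$f(h_+)=f(g_{i+1})-f(g_i)\qquad\text{and}\qquad f(h_-)=f(g_{i-1})-f(g_{i-2})$$
are blocks, so each is supported on $j$ and a neighbour of $j$. The two neighbours differ, again by cleanness. This gives the table, with $g_-=g_{i-1}$ and $g_+=g_i$.

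It remains to show that $c_j=4$. Put $y=\epsilon(h_-+g_-+g_+-h_+)$ and $z=v_j-y$, so that $z$ has norm $d=c_j-4\ge0$. By the table, $z\cdot v_j=d$ and $z\cdot v_r=0$ for $r\ne j$. A Schur complement gives $(\mathcal G^{-1})_{jj}\le1/(c_j-2)$. So by \eqref{eq:proj},
$$|\pi z|^2\ge d-\frac{d^2}{d+2}=\frac{2d}{d+2}.$$
But $|\pi z|=|\pi y|<4/10$, and hence $d=0$.
\end{proof}

To \emph{cut} a rung, we delete its four coordinates from every vector, and discard $v_i$ and $v_j$, which have become zero. The vectors $v_{i\pm1}$ now have norm 1, and the norms of $v_{j\pm1}$ drop by 1. The product of $v_{i+1}$ with $v_{j+\sigma}$ becomes $\pm1$, and so does that of $v_{i-1}$ with $v_{j-\sigma}$. No other product changes. We call these two new edges of the intersection graph \emph{junctions}.

Read the norms $d_1,d_2,\dots$ on one side of a junction, moving away from it, and form the word $\A^{d_1-1}\B\A^{d_2-2}\B\cdots$. The rung singles out subwords $\A\B\B\A$ and $\B\A\A\B$ of $\Omega$, centred on the entries $c_i$ and $c_j$. The words on the two sides of a junction are read in $\Omega$ by moving away from these two subwords. Suppose that both words are nonempty and that the junction does not lie in a cycle of length less than 4. There are three cases.
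\begin{enumerate}[(a)]
\item Both words begin with $\A$. Then both vectors at the junction have norm at least 2.
\item Both begin with $\B$. This is impossible. The two vectors would be unit vectors with product $\pm1$, hence equal up to sign, yet the next vector on one side is orthogonal to only one of them.
\item The first letters differ. Then the vector on the $\B$ side is a coordinate. We \emph{blow down} by discarding this vector and deleting this coordinate. The norms of its two neighbours drop by 1, and they form a new junction. The effect is to erase the first letter of both words.
\end{enumerate}

A cut removes four coordinates and two vectors, and a blow-down removes one of each. So after $k$ cuts and any number of blow-downs, we have $n'$ vectors in $\zz^{N'}$ with
\begin{equation}
\label{eq:count}
N'-n'=N-n-2k.
\end{equation}
In particular their Gram matrix has nullity at least $2k-K$.

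Call a rung \emph{symmetric} if $\sigma=-1$ and its two subwords occupy mirror positions.

\begin{lemma}
\label{lem:sym}
For large $m$ there is a symmetric rung.
\end{lemma}

\begin{proof}
Take $\ell$ from (T2), and ignore the $O(\ell)$ rungs with an index within $10\ell$ of $1$ or $n$. Call two rungs \emph{separated} if their sets $\{i,j\}$ are more than $100\ell$ apart. We use three facts about Gram matrices. A path has nullity at most 1. A path is positive definite if all its norms are at least 2, except possibly for one end of norm 1. Deleting a vertex changes the nullity by at most 1.

First cut $k$ pairwise separated rungs with $|i-j|\le10\ell$. A cut with $\sigma=1$ reverses the part of the path between $i$ and $j$. A cut with $\sigma=-1$ splits that part off as a cycle, which becomes a positive definite path when we delete the former neighbour of $v_i$. The total nullity is therefore at most $k+1$. Hence $2k-K\le k+1$, that is, $k\le K+1$.

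Now instead cut $k$ pairwise separated rungs which have $|i-j|>10\ell$ and are not symmetric. Each cut adds at most one component, so we obtain a path and at most $k$ cycles. Blow down repeatedly at every junction. By (T2) we reach case (a) in fewer than $\ell$ steps, and so different junctions do not interfere. All norms are now at least 2, so the nullity is at most $k$. Hence $k\le K$.

A maximal separated family of nonsymmetric rungs thus has at most $2K+1$ members. Each of them is separated from all but $O(\ell)$ rungs. So only $O(\ell)=o(n)$ rungs are not symmetric, and the result follows from Lemma \ref{lem:rungs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Take $m$ large in our sequence of nonstandard embeddings, and cut a single symmetric rung. This leaves a path and a cycle, which are mutually orthogonal and have one junction each. Throughout what follows, every surviving coordinate occurs in some surviving vector, since the embedding is full.

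At the junction of the path, the two words are obtained from each other by exchanging letters. We blow down until both are empty. This leaves two unit vectors with product $\pm1$. They use a single coordinate, which does not occur in the cycle.

The cycle has at least 10 vertices. It comes from a subword $\zeta\,\B\B\,\zeta^*$ of $\Omega^+$, or $\zeta\,\A\A\,\zeta^*$ of $\Omega^-$. Each blow-down erases the first letter of $\zeta$ and the last letter of $\zeta^*$.

For $\Lambda^+$ the cycle has $|\zeta|+3$ vertices, and we continue until $\zeta$ is empty. We reach a triangle with norms $1,2,1$. Its unit vectors agree up to sign and have product $\pm1$ with the third vector, so the triangle uses two coordinates. Thus $n'=5$ and $N'=3$, and \eqref{eq:count} gives $N=n$.

For $\Lambda^-$ the cycle has $|\zeta|+1$ vertices. When $|\zeta|=2$ it is a triangle with norms $1,2,5$ in some order. Blowing down its unit vector leaves vectors $u$ and $w$ of norms 1 and 4, with $u\cdot w\in\{0,\pm2\}$. Now $n'=4$, and \eqref{eq:count} gives $N=n+N'-2$. There are three possibilities.
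\begin{itemize}
\item If $w=\pm2u$, then $N'=2$ and $N=n$.
\item If $u\cdot w=0$ and $w$ uses four coordinates, then $N'=6$ and $N=n+4$.
\item If $u\cdot w=0$ and $w=\pm2e$ for a coordinate $e$, then $N'=3$ and $N=n+1$. The discarded vectors were supported on deleted coordinates, so the only nonzero entry of $x(e)$ is $\pm2$.
\end{itemize}
In every case the embedding is standard, which is the required contradiction.
\end{proof}

\end{document}
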